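# Non mean-field finite size scaling at the true critical point of the contact process on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process on quenched uncorrelated scale-free networks with degree exponent $2<\gamma<3$, degree cut-off $k_c$ and large minimum degree. We prove that the cut-off displaces the transition by an amount proportional to $k_c^{2-\gamma}$, which is much larger than the mean-field critical window. As a consequence, at the critical point of the infinite network the density of surviving runs scales as $k_c^{\gamma-2}/N$ and their lifetime as $k_c^{\gamma-2}$. For the structural cut-off this gives $\beta/\nu_\perp=(4-\gamma)/2$, in disagreement with the mean-field, droplet and annealed predictions. No closure approximation is used.

---

Heterogeneous mean-field (MF) theory is the standard tool for dynamics on scale-free (SF) networks, and the contact process (CP) has become one of its main tests. Castellano and Pastor-Satorras [1] simulated the CP on networks with $P(k)\sim k^{-\gamma}$ and found a critical density $\bar\rho\sim N^{-\beta/\nu_\perp}$ incompatible with their MF value $\beta/\nu_\perp=1/2$. A droplet argument then proposed $1/(\gamma-1)$ [2]. Later, the analysis of annealed networks, whose edges are continually rewired, gave [3]

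$$\bar\rho\sim(gN)^{-1/2},\qquad \tau\sim(N/g)^{1/2}\tag{1}$$

in a critical window of width $(g/N)^{1/2}$. Here $\tau$ is the lifetime and $g=\langle k^2\rangle/\langle k\rangle^2$. Simulations led to the now prevailing conclusion that Eq. (1) also holds at the critical point of quenched networks [4].

The closest work to ours is that of Mata, Ferreira and Ferreira [5]. They found, within pair approximations, a threshold that drifts as $k_c^{2-\gamma}$, and recommended measuring at a size-dependent point. They regarded the drift as a correction that leaves the exponents unchanged. Rigorous work on related models [6] concerns the existence and location of thresholds.

Here we prove that the drift is present in the exact dynamics and that it changes the exponents. The critical point of the infinite network lies far outside the critical window of the finite one, on its absorbing side. We obtain the density and the lifetime on that side, up to constant factors. This establishes a failure of MF finite size scaling of the kind claimed in Ref. [1], with exact exponents, provided the minimum degree is large.

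Let $P(k)\propto k^{-\gamma}$ for $k\ge m$, with mean $\langle k\rangle$. Let $P_c$ be $P$ conditioned on $k\le k_c$, with mean $\mu$, and let $g=\mu^{-2}\sum_kk^2P_c(k)$. We draw $N$ independent degrees $k_x$ from $P_c$ and pair their $M=\sum_xk_x$ stubs uniformly at random. Loops and multiple edges are kept, unlike in Refs. [1,4], and a leftover stub is joined to itself.

Each particle disappears at rate 1. At rate $\lambda$ it chooses one of its stubs uniformly and occupies the vertex at the other end, if that is empty. In the notation of Ref. [1], $\lambda=(1-p)/p$. On a connected network, the process conditioned on survival converges to a unique quasi-stationary law $\psi$, and from $\psi$ it survives to time $t$ with probability $e^{-t/\tau}$ [7]. We write $\bar\rho$ for the mean density under $\psi$.

For a law $Q$ on $\{m,m+1,\dots\}$, let $T_Q$ be the random tree whose vertices have independent degrees of law $Q$. Let $\lambda_c(Q)$ be the threshold above which one particle at the root survives forever with positive probability. The infinite network is $T_q$ with $q(k)=kP(k)/\langle k\rangle$, so the true critical point is $\lambda_c=\lambda_c(q)$. Let $q_c$ be $q$ conditioned on $k\le k_c$, and put

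$$\lambda_*=\lambda_c(q_c),\qquad \varepsilon=\sum_{k>k_c}q(k)\sim\mathrm{const}\cdot k_c^{2-\gamma}.$$

Below, "whp" means with probability tending to 1 over the network, and $\asymp$ means equality up to factors bounded independently of $N$.

**Theorem.** *Fix $2<\gamma<3$, $\omega>\gamma-1$ and $0<2\eta<1-(\gamma-1)/\omega$. There is $m_0$ such that the following holds for $m\ge m_0$ and any cut-off $k_c\to\infty$ with $k_c\le N^{1/\omega}$.*

*(i) $\lambda_c=1+1/\langle k\rangle+O(m^{-7/4})$, and $(\lambda_*-\lambda_c)/\varepsilon$ converges to a positive constant equal to $[1+O(m^{-1/6})]/\langle k\rangle$.*

*(ii) If $\lambda=\lambda(N)\ge1$ and $\Delta\equiv\lambda_*-\lambda\ge N^\eta(g/N)^{1/2}$, then whp*

$$\tau\asymp1/\Delta,\qquad\bar\rho\asymp1/(N\Delta).$$

*(iii) At $\lambda=\lambda_c$, whp*

$$\bar\rho\asymp k_c^{\gamma-2}/N,\qquad\tau\asymp k_c^{\gamma-2},\tag{2}$$

*and $\tau k_c^{2-\gamma}$ converges in probability to a positive constant.*

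The reason behind (iii) is a comparison of two scales. Since $g\asymp k_c^{3-\gamma}$,

$$\frac{\text{shift}}{\text{window}}\asymp\frac{\varepsilon}{(g/N)^{1/2}}\asymp\left(\frac{N}{k_c^{\gamma-1}}\right)^{1/2}\gg N^\eta .\tag{3}$$

Thus $\lambda_c$ falls in the range of (ii). In MF theory the threshold is 1 for every cut-off, and this effect is absent.

The proof represents the mean population by a random walk that avoids its own wake. We compute the killing rate of this walk on the network and on the tree, and then deduce the quasi-stationary properties.

We fix the constants first. Put

$$h=\tfrac14(1-1/\omega),\quad c_0=\tfrac1{20000},\quad\delta=\tfrac{c_0h}{400},\quad t_*=\tfrac{10}{c_0},$$
$$L=\lceil8c_0^{-1}\ln N\rceil,\quad n_1=\lceil\delta^{-1}\ln N\rceil,\quad\Lambda=N^{\eta/10}.$$

Choose $0<\delta_0\le\delta/64$ so small that $e^{4\delta_0t_*}\le2$ and, for large $N$, both $e^{20\delta_0L}$ and $e^{2\delta_0n_1}$ are at most $\Lambda$. We work with $|\lambda-1|\le\delta_0$, and take first $m$ and then $N$ large. Constants $C$, $C_j$ do not depend on $m$ or $N$.

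Let $W$ be the transition matrix of the simple random walk, $\pi(x)=k_x/M$ its reversible law, and $p_t=e^{\lambda t(W-1)}$. Norms are taken in $L^p(\pi)$, and $E$ is the projection onto constants.

**Lemma 1.** *For any degrees in $[m,N^{1/\omega}]$, whp $W$ has spectral gap at least $c_0$, and*

$$W^n(x,y)\le\theta^n+N^{-h/3}\quad(n\ge1),\qquad\theta=Cm^{-1/2},\tag{4}$$

*for all $x,y$. On a tree with degrees at least $m$, Eq. (4) holds without its last term.*

*Proof.* The gap follows from a standard counting argument [8]. Consider a vertex set with $v\le M/2$ stubs, of which at most $v/100$ lead out. These stubs can be covered by a set of size $\lfloor v/100\rfloor$ in at most $2^{0.081v}$ ways. Pairing the others takes at least $0.495v$ draws, each staying inside with probability at most $v/M$. The total probability is therefore at most $(v/M)^{0.41v}$. There are at most $(eM/v)^{v/m}\le(M/v)^{3v/m}$ such vertex sets. Summing over $v\ge m$ shows that whp the conductance is at least $1/100$, and Cheeger's inequality gives the gap.

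Next, give a path $x_0,\dots,x_n$ the weight $\prod_{i<n}k_{x_i}^{-1}$. Fix $y$, let $w(x)$ be the largest weight of a path from $x$ to $y$, and put $\phi=\sqrt w$. For a given $x$, let $S$ be the set of vertices having a path to $y$ that avoids $x$ and has weight at least $N^{-h}$. Reversing this path shows that each $z\in S$ satisfies $k_z\le N^hk_yW^n(y,z)$ for some $n\le\ln N$. Hence $S$ has at most $V=N^{1-3h+o(1)}$ stubs.

The set $S$ is found by pairing its stubs outward from $y$, and each pairing lands on $x$ with probability at most $k_x/N$. With $j_0=\lceil2/h\rceil$, the probability of more than $j_0+N^{-h}k_x$ landings is at most $(eVN^{h-1})^{j_0}\le N^{-4+o(1)}$. The same bound applies to the number of loops at $x$. So whp, for all $x$ and $y$, at most $4j_0+3N^{-h}k_x$ stubs of $x$ lead to $S\cup\{x\}$.

The endpoint $z$ of such a stub has $\phi(z)\le\min\{1,\sqrt{k_x}\,\phi(x)\}$. For any other endpoint, either $w(z)<N^{-h}$, or its best path passes through $x$ and $w(z)\le w(x)/m$. Therefore

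$$W\phi\le\theta\phi+2N^{-h/2},\qquad\theta=(4j_0+1)/\sqrt m .$$

Iterating gives Eq. (4), because $\phi(y)=1$ and $\phi\le1$. On a tree only the stub pointing to $y$ is exceptional, and no weight threshold is needed. ∎

From now on we assume the conclusions of Lemma 1. Since $\min\pi\ge N^{-2}$, the gap implies

$$\tfrac12\pi(y)\le p_t(x,y)\le2\pi(y)\quad(t\ge L-1).\tag{5}$$

By interpolation between $L^2$ and $L^\infty$, it also implies $\|p_{t_*}-E\|_{p\to p}\le1/4$ for $p=2,4$.

We use the graphical construction of the CP [9]. Each vertex carries death marks at rate 1, and each stub of $x$ carries arrows at rate $\lambda/k_x$. An open path moves forward in time, may follow arrows, and avoids death marks. The set reached from $A$ at time $t$ is $\xi^A_t$. Put $G_t(x,y)=\mathbb P(y\in\xi^x_t)$ and $\chi_t(x)=\mathbb E|\xi_t^x|$. Additivity and comparison with a branching random walk give, entrywise,

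$$G_{s+t}\le G_sG_t,\qquad G_t\le e^{(\lambda-1)t}p_t .\tag{6}$$

We also use the BK inequality [10]: the probability that several connections are realized by disjoint open paths is at most the product of their probabilities.

Let $X$ be an independent walk with kernel $p_t$, a step along a loop being counted as a jump. Each jump, at time $s$, leaves a *wake* $\zeta^s_t$, the set reached at time $t$ from $(X_{s-},s)$. Let $\sigma$ be the first time at which $X$ lies in one of its wakes. The following identity is related in spirit to Swart's view of the CP from a typical particle [11].

**Lemma 2.** *For all $x,u,t$,*

$$\chi_t(x)=e^{(\lambda-1)t}\,\mathbb P^x(\sigma>t),\tag{7}$$

$$e^{(\lambda-1)t}\,\mathbb E^x\big[|\xi^u_t|;\ \sigma>t,\ X_s\notin\xi^u_s\text{ for all }s\le t\big]\le\chi_t(u)\chi_t(x).\tag{8}$$

*Proof.* Order the open paths from $(x,0)$ to $(y,t)$ as follows: when two paths first differ, the one that does not jump comes first. A path is the first one exactly when none of its wakes meets it. Moreover, $y\in\xi^x_t\setminus\xi^u_t$ exactly when the first path exists and avoids $\xi^u$.

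By the Mecke formula for Poisson processes, open paths have intensity $e^{(\lambda-1)t}$ times the law of $X$. Given a path, its arrows are added to the construction and the death marks on it are removed. These changes affect neither a wake nor $\xi^u$ until it touches the path. Counting first paths gives Eq. (7). It also shows that the left side of Eq. (8) equals $\mathbb E[|\xi^u_t|\,|\xi^x_t\setminus\xi^u_t|]$, to which the BK inequality applies. ∎

The walk is killed mostly by recent wakes. For integers $s<t$, let $B_{st}$ be the event that a wake started in $(s,s+1]$ meets the walk during $(t-1,t]$. It depends only on the walk and the marks in the time interval $[s,t]$.

At time $t$ after a jump from $u$, the walk has law $Wp_t(u,\cdot)$. It is independent of the wake of that jump, whose mean size is at most $e^{(\lambda-1)t}$. By Eq. (4), the walk then lies in this wake with probability at most $\theta e^{-t/2}+N^{-h/3}e^{\delta_0t}$. A meeting lasts for a unit of time with probability at least $e^{-1-\lambda}$, so integration over $t$ gives

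$$b_\ell\equiv\max_x\mathbb P^x(B_{0\ell})\le C\big(\theta e^{-\ell/2}+N^{-h/3}e^{\delta_0\ell}\big).\tag{9}$$

On a tree the last term is absent.

Let $K[a,b]$ be the indicator that no $B_{st}$ occurs with $a\le s<t\le b$ and $t-s\le L$. Define

$$Z_n=\mathbb P^\pi(\sigma>n),\qquad Z^L_n=\mathbb E^\pi K[0,n]\ge Z_n .$$

**Lemma 3.** *There are $\kappa_N\in[0,\delta_0]$ and $A_0\in[\frac34,\frac54]$ such that, for all $n\ge0$,*

$$Z_n^L=A_0e^{-\kappa_Nn}(1+e_n),\qquad|e_n|\le\tfrac14e^{-\delta n}.\tag{10}$$

*Proof.* We apply the lace expansion of Brydges and Spencer [12] to the walk. (Sakai [13] developed a different expansion for the CP on lattices.) Put $U_{st}=-1_{B_{st}}$ for $t-s\le L$, and $U_{st}=0$ otherwise. The expansion is the identity

$$K[0,n]=K[1,n]+\sum_{j=1}^nJ[0,j]\,K[j,n].$$

Here $J[0,j]$ is a sum over laces, that is, families of integer intervals $[s_1,t_1],\dots,[s_i,t_i]$ with $s_1=0$, $t_i=j$, $s_l<s_{l+1}<t_l<t_{l+1}$ and $t_l\le s_{l+2}$. A lace contributes $\prod_lU_{s_lt_l}$, multiplied by some factors $1+U_{st}\in\{0,1\}$ with $0\le s<t\le j$.

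Let $H_n(x,y)=\mathbb E^x[K[0,n];X_n=y]$ and $\Pi_j(x,y)=\mathbb E^x[J[0,j];X_j=y]$. The Markov property gives

$$H_n=p_1H_{n-1}+\sum_{j=1}^n\Pi_jH_{n-j}.$$

Consider a lace with interval lengths $\ell_l$. Its odd-numbered intervals have disjoint interiors, and so do its even-numbered ones. By the Markov property and Cauchy–Schwarz, all its events occur with probability at most $\prod_lb_{\ell_l}^{1/2}$, from any starting point. This bounds the $L^\infty$ norm of its kernel. The absolute value of the kernel is at most $p_j$, so its $L^1$ norm is at most 1. Its $L^2$ norm is thus at most $\prod_lb_{\ell_l}^{1/4}$.

Each new interval can be placed in at most $\ell_l$ ways, and $j\le\sum_l\ell_l$. Hence

$$\sum_je^{2\delta j}\|\Pi_j\|_{2\to2}\le\sum_{i\ge1}b^i,\qquad b=\sum_{\ell\le L}\ell e^{2\delta\ell}b_\ell^{1/4}\le Cm^{-1/8}+o(1),$$

where we used Eq. (9) and $e^{3\delta L}\le CN^{0.06h}$.

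For $|z|\le e^{2\delta}$, put $F(z)=z(p_1-E)+\sum_jz^j\Pi_j$. Its norm is at most $e^{-c_0/4}+2b$, which is bounded away from 1. Since $(p_1-E)1=0$, the analytic function $f(z)=\pi\big((1-F(z))^{-1}1\big)$ equals $1+O(b)$. As $E$ has rank one, the recursion for $H_n$ gives

$$\sum_nZ^L_nz^n=\frac{f(z)}{1-zf(z)}.$$

By Rouché's theorem this function has a single pole in the disc. The pole is simple and real, lies at $e^{\kappa_N}=1+O(b)$, and has residue $-1+O(b)$. On the boundary circle the function differs from $1/(1-z)$ by $O(b)$. Cauchy's formula yields $Z_n^L=A_0e^{-\kappa_Nn}+O(be^{-2\delta n})$ with $A_0=1+O(b)$. Finally, $\kappa_N\ge0$ because $Z_n^L\le1$. ∎

We now compare the network with the tree. Let $Z_n(\lambda,Q)$ be the probability that $\sigma>n$ for the walk started at the root, averaged over $T_Q$.

Reveal the graph only as it is used. A *step* is a jump of $X$ or an arrow out of a vertex occupied by a wake, and each step chooses a uniform stub. The union of the wakes is dominated by a linear birth–death process with rates $\lambda$ and 1 and immigration rate $\lambda$. This process can be generated before the graph, by keeping rejected offspring as ghosts. Let $R_n$ be $1+n$ plus its number of events and its total occupation time up to time $n$. Then $R_n$ bounds the number of vertices revealed. The usual moment equations for this process give

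$$\mathbb ER_n^j\le C_je^{2j\delta_0n}.\tag{11}$$

Run one or two independent explorations, started from $\pi$, and average over the network. Consider an outcome on $T_{q_c}$, or on two independent copies, that reveals $v$ vertices with degrees $k_1,\dots,k_v$. On the network, each specified new vertex is reached with probability at least $k_i/M$. By Jensen's inequality, the conditional mean of $M^{-v}$ is at least $(N\mu+\sum_ik_i)^{-v}$. The ratio between the network and tree probabilities of this outcome is therefore at least

$$\frac{N(N-1)\cdots(N-v+1)}{N^v}\Big(1+\frac{\sum_ik_i}{N\mu}\Big)^{-v}\ge1-\frac{v^2}{N}-\frac{v\sum_ik_i}{N\mu}.$$

For $n\le n_1+1$, Eq. (11) gives $\mathbb P(R_n>\Lambda^2)\le N^{-2}$. The mean of $q_c$ is $g\mu$, so the two explorations differ in total variation by at most $C\Lambda^4g/N$. On the tree, ignoring meetings with $t-s>L$ costs at most $n\sum_{\ell>L}b_\ell\le N^{-2}$. Using one exploration for the first moment and two for the second, we obtain

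$$\mathbb E\,|Z^L_n-Z_n(\lambda,q_c)|^2\le C\Lambda^4g/N\qquad(n\le n_1+1).\tag{12}$$

The same argument works for any fixed $Q$ of bounded support, with network degrees drawn in proportion to $Q(k)/k$. Sequences of the form (10) are closed under pointwise limits. Letting $N\to\infty$ thus shows that $Z_n(\lambda,Q)$ has the form (10), with a rate $\kappa(\lambda,Q)$. Truncation extends this to every $Q$, because $Z_n$ is continuous in $Q$ in total variation. Define the growth rates

$$r_N=\lambda-1-\kappa_N,\qquad r(\lambda,Q)=\lambda-1-\kappa(\lambda,Q).$$

By Eq. (10), each killing rate is within $C/N$ of the corresponding $\ln(Z_{n_1}/Z_{n_1+1})$, and these probabilities are at least $\Lambda^{-1/2}/C$. Chebyshev's inequality and Eq. (12) then give

$$|r_N-r(\lambda,q_c)|\le\Lambda^4(g/N)^{1/2},\tag{13}$$

except with probability $O(\Lambda^{-2})$. In particular, whp Eq. (13) holds simultaneously at any $O(\ln N)$ prescribed values of $\lambda$.

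To locate the shift, an expansion of $\kappa$ in $1/m$ is not enough, since $\varepsilon\to0$ at fixed $m$. We need to control its derivatives as well.

**Lemma 4.** *Let $Q^s=(1-s)Q^0+sQ^1$, $0\le s\le1$. The first three derivatives of $\kappa(\lambda,Q^s)$ in $s$, and those in $\lambda$, are bounded by $C$. Moreover,*

$$\kappa(\lambda,Q^s)=\frac{2\lambda^2}{1+\lambda}\sum_k\frac{Q^s(k)}k+O(m^{-7/4}),\tag{14}$$

*and the first derivatives of the remainder are $O(m^{-7/6})$.*

*Proof.* Given the dominating process, $Z_n$ is the mean of a bounded function of at most $R_n$ independent degrees. The parameter $\lambda$ enters only through the density of that process, which is proportional to $\lambda^{\text{births}}e^{-\lambda(n+\text{occupation time})}$, immigrations counting as births. So the $j$th derivative of $Z_n$ in either variable is at most $C_j\mathbb ER_n^j$.

Put $\kappa^{(n)}=\ln(Z_n/Z_{n+1})$. Its $j$th derivative is at most $C_je^{3j\delta_0n}$, while $|\kappa^{(n)}-\kappa|\le Ce^{-\delta n}$. We use the Landau–Kolmogorov inequality on a fixed interval,

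$$\|u^{(i)}\|_\infty\le C\big(\|u\|_\infty+\|u\|_\infty^{1-i/j}\|u^{(j)}\|_\infty^{i/j}\big),\qquad i<j.\tag{15}$$

With $j=6$, it bounds the first three derivatives of $\kappa^{(n+1)}-\kappa^{(n)}$ by $Ce^{-\delta n/2+9\delta_0n}$. This is summable, which proves the first claim.

Call a step a *repeat* if it uses an edge already revealed. Given the dominating process and the past, this has probability at most $R_n/m$. Two repeats thus have probability at most $\mathbb ER_n^4/m^2$. A step that is not a repeat reaches a new vertex and cannot kill the walk.

Before the first repeat, the walk sits at a vertex $v$ whose only revealed edge leads to its previous position $u$. A killing repeat occurs at rate $\lambda(1/k_u+1/k_v)$ while the particle left at $u$ is alive. If repeats are ignored, that particle exists and is alive at time $t$ with probability $\int_0^t\lambda e^{-(1+\lambda)a}da$, independently of the two degrees. Ignoring repeats in this calculation costs at most $Cn\,\mathbb ER_n^2/m^2$. Therefore

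$$1-Z_n=\frac{2\lambda^2}{1+\lambda}\sum_k\frac{Q^s(k)}k\left[n-\frac{1-e^{-(1+\lambda)n}}{1+\lambda}\right]+O\!\left(\frac{\mathbb ER_n^4}{m^2}\right).$$

Take $n=\lceil2\delta^{-1}\ln m\rceil$. Then $\mathbb ER_{n+1}^4\le Cm^{1/4}$ and $|\kappa^{(n)}-\kappa|\le Cm^{-2}$, and Eq. (14) follows. Applying Eq. (15) to the remainder, with $i=1$ and $j=3$, gives the last claim. ∎

Lemma 4 shows that

$$\partial_\lambda r(\lambda,Q)=1+O(1/m).\tag{16}$$

Hence $r(\cdot,Q)$ has a unique zero, which is at least 1 and equals $1+\sum_kQ(k)/k+O(m^{-7/4})$. We must check that this zero is the survival threshold.

By Eqs. (7) and (10), $\pi(\chi_t)\le Ce^{r_Nt}$. For $u\ge0$, Eq. (6) gives

$$\|\chi_{t+t_*}\|_4\le e^{\delta_0t_*}\big[\pi(\chi_t)+\tfrac14\|\chi_t\|_4\big],$$
$$\|G_{t+t_*}u\|_2\le e^{\delta_0t_*}\big[\|\chi_t\|_2+\tfrac14\|G_t\|_{2\to2}\big]\|u\|_2 .$$

We iterate these bounds, using $|r_N|\le2\delta_0$. We also apply Eq. (5) to $\chi_t\le G_L\chi_{t-L}$. For either sign of $r_N$, this yields

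$$\|\chi_t\|_4+\|G_t\|_{2\to2}\le Ce^{r_Nt},\qquad\max_x\chi_t(x)\le Ce^{3\delta_0L}e^{r_Nt}.\tag{17}$$

Two distinct occupied vertices are reached by disjoint paths, either from distinct initial particles or from the two ends of an arrow. The BK inequality thus gives the tree-graph bound [14]

$$\mathbb E\,|\xi^A_t|(|\xi^A_t|-1)\le\sum_{a\ne a'\in A}\chi_t(a)\chi_t(a')+2\lambda\int_0^t\sum_x\mathbb P(x\in\xi_s^A)\,\chi_{t-s}(x)\,W\chi_{t-s}(x)\,ds.\tag{18}$$

Let $Q$ be $q$ or a fixed truncation of it, and fix $\lambda$. If $r(\lambda,Q)<0$, the process on $T_Q$ dies out, by Eq. (7). If $r(\lambda,Q)>0$, take networks converging to $T_Q$, so that $r_N\to r(\lambda,Q)$ in probability. For one particle placed according to $\pi$, Eqs. (17) and (18) give $\mathbb E|\xi_n|^2\le Ce^{2r_Nn}/r_N$. For $n\le L$ we have $Z_n=Z_n^L$, and so $\mathbb E|\xi_n|\ge e^{r_Nn}/2$. By Cauchy–Schwarz, the probability of surviving to time $n$ is at least $r_N/C$. The exploration coupling, applied to $\xi$ at fixed $n$, transfers this bound to $T_Q$. Since $n$ is arbitrary, the process survives there. The zero of $r(\cdot,Q)$ is therefore $\lambda_c(Q)$.

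We can now prove part (i). Take $Q^0=q_c$ and $Q^1=q(\cdot\mid k>k_c)$, so that $q=Q^\varepsilon$. As $k_c\to\infty$, the mean of $1/k$ tends to $1/\langle k\rangle$ under $Q^0$ and to 0 under $Q^1$. Since $\langle k\rangle\le Cm$, Lemma 4 gives, for large $k_c$,

$$r(\lambda_c,q_c)=\int_0^\varepsilon\partial_s\kappa(\lambda_c,Q^s)\,ds=-\frac{\varepsilon}{\langle k\rangle}\big[1+O(m^{-1/6})\big].\tag{19}$$

Together with Eq. (16), this gives the size and the sign of $\lambda_*-\lambda_c$.

For convergence, note that a repeat out of a vertex of degree larger than $k_c$ has probability at most $\mathbb ER_n^2/k_c$. Each $Z_n(\lambda,Q^s)$ therefore converges as $k_c\to\infty$, to its value with such vertices given infinite degree. By Eq. (10), $\kappa(\lambda,Q^s)$ converges too. Its second derivatives are bounded, so its first derivatives converge uniformly, in $s$ at $\lambda=\lambda_c$ and in $\lambda$ at $s=0$. Hence both $r(\lambda_c,q_c)/\varepsilon$ and $(\lambda_*-\lambda_c)/\varepsilon$ converge, and (i) is proved.

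We turn to part (ii), beginning with the lifetime. By Eqs. (13) and (16), whp

$$r_N=[1+o(1)]\,r(\lambda,q_c),\qquad -r_N\asymp\Delta.$$

Equation (17) implies $1/\tau\ge|r_N|$. For the converse we must restore the old wakes, which were discarded in $Z_n^L$.

The difference $Z_n^L-Z_n$ is the probability that $\sigma\le n$ and $K[0,n]=1$. On this event put $j=\lceil\sigma\rceil$. The wake that kills the walk was started at a time $s\le j-L$; write $t=j-L-s$. We bound four successive stages, using the Markov property between them.

1. The walk survives until $s$ and jumps in $ds$. This has probability at most $Ce^{-\kappa_Ns}ds$.
2. During $(s,j-L]$ it avoids $\zeta^s$ and all later wakes. By Eq. (8), the expectation of $|\zeta^s_{j-L}|$ on this event is at most $e^{-(\lambda-1)t}(\max\chi_t)^2$.
3. The descendants of a given vertex of $\zeta^s_{j-L}$ meet the walk during $(j-1,j]$. By Eqs. (5) and (6), and the argument leading to Eq. (9), this has probability at most $Ce^{\delta_0L}\sum_x\pi(x)^2$.
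4. If $j+L\le n$, then $K[j+L,n]=1$. By Eqs. (5) and (10), this has probability at most $4e^{-\kappa_N(n-j-L)}$. For $j+L>n$ this bound exceeds 1.

By Markov's inequality, $\sum_x\pi(x)^2\le\Lambda g/N$ whp. We multiply the four bounds, use Eq. (17), integrate over $s$ and sum over $j\le n$. The result is

$$e^{(\lambda-1)n}(Z_n^L-Z_n)\le C\Lambda^2\,\frac gN\,\frac n\Delta\,e^{r_Nn}.$$

For $n=\lceil N^\eta/\Delta\rceil$, the coefficient of $e^{r_Nn}$ is at most $C\Lambda^2N^{-\eta}\to0$. Thus $\pi(\chi_n)\ge e^{r_Nn}/4$ for this $n$.

Let $S_t(x)=\mathbb P(\xi^x_t\neq\emptyset)$, so that $S_t\ge\chi_t/N$. The path that follows every arrow it encounters moves with kernel $p_t$, and is open up to time $L$ with probability $e^{-L}$. Equation (5) therefore gives

$$\min_xS_{n+L}(x)\ge e^{-L}e^{r_Nn}/(8N).$$

The function $t\mapsto\min_xS_t(x)$ is supermultiplicative, so $1/\tau\le|r_N|+C\ln N/n$. We conclude that

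$$1/\tau=[1+o(1)]\,|r(\lambda,q_c)|\asymp\Delta.\tag{20}$$

It remains to determine the mean population $\bar n=N\bar\rho$. Write the probability under $\psi$ that $x$ is occupied as $\bar n\,\pi(x)\varphi(x)$, so that $\pi(\varphi)=1$. Quasi-stationarity, Eq. (6) and reversibility give

$$\varphi\le e^{(1/\tau+\delta_0)t_*}p_{t_*}\varphi\le2p_{t_*}\varphi.$$

Hence $\|\varphi\|_2\le2+\|\varphi\|_2/2$, that is, $\|\varphi\|_2\le4$.

Average Eq. (18) over $A\sim\psi$ and multiply by $e^{t/\tau}$. The left side becomes the mean of $|A|(|A|-1)$ under $\psi$, which is at least $\bar n^2-\bar n$. Since $2|r_N|>1/\tau$, the first term on the right vanishes as $t\to\infty$. Hölder's inequality and Eq. (17) bound the second, giving

$$\bar n^2-\bar n\le C\bar n\int_0^\infty e^{(1/\tau-2|r_N|)s}ds\le C\bar n\tau .$$

Thus $\bar n\le C\tau$.

For the lower bound we combine the relative entropy method of Dewan, Muirhead and Hutchcroft [15] with a recursion over scales like that of Kozma and Nachmias [16]. Let $D$ be a large constant, and let primes refer to the rate $\lambda'=\lambda-D/t$, where $t$ is a power of 2 in $[D/\delta_0,N]$.

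The relative entropy of the process at $\lambda$ with respect to that at $\lambda'$, both started at $x$ and run up to time $t$, is

$$\mathcal H\le\big[\lambda\ln(\lambda/\lambda')-\lambda+\lambda'\big]\int_0^t\chi_s(x)\,ds\le C(D/t)^2\int_0^t\chi_s(x)\,ds.$$

An event with probabilities $a$ and $a'$ under the two laws satisfies $a\ln(a/a')-a+a'\le\mathcal H$, and so $a\le e^2a'+\mathcal H$. We apply this to survival up to time $t$.

Additivity and monotonicity in $\lambda$ give $S'_t\le G'_{t/2}S_{t/2}$. By Eqs. (13) and (16), whp $r_N'\le-D/(2t)$ for all these values of $t$. Equation (17) then yields

$$t\|S_t\|_2\le Ce^{-D/4}\,\frac t2\|S_{t/2}\|_2+CD^2 .$$

Choose $D$ so that $Ce^{-D/4}\le1/2$. Starting from $S_t\le1$, induction and monotonicity in $t$ give $\|S_t\|_2\le C/t$ for all $t\le N$. Since $\tau\le N$, we may start from $\psi$ and take $t=\tau$:

$$e^{-1}\le\bar n\,\pi(\varphi S_\tau)\le C\bar n/\tau .$$

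Hence $\bar n\asymp\tau$, which proves (ii). Part (iii) follows from (i), (ii), Eq. (3), Eq. (20) and the convergence of $r(\lambda_c,q_c)/\varepsilon$. ∎

For $k_c=N^{1/\omega}$, the exponents at the true critical point are therefore

$$\frac\beta{\nu_\perp}=1-\frac{\gamma-2}\omega,\qquad\tau\asymp N^{(\gamma-2)/\omega},$$

where $\beta/\nu_\perp$ denotes the decay exponent of the critical density, as in Ref. [1]. This exceeds the annealed value $\frac12+\frac{3-\gamma}{2\omega}$ by $\frac12[1-(\gamma-1)/\omega]>0$. The two expressions meet only at the natural cut-off $\omega=\gamma-1$, where both reduce to the droplet value. Table I compares the predictions for the structural cut-off.

**Table I.** Decay exponent of the critical density for $k_c=N^{1/2}$. The last two rows are published simulation results.

| | formula | $\gamma=2.75$ | $\gamma=2.50$ | $\gamma=2.25$ |
|---|---|---|---|---|
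| MF ansatz [1] | $1/2$ | 0.500 | 0.500 | 0.500 |
| Droplet [2] | $1/(\gamma-1)$ | 0.571 | 0.667 | 0.800 |
| Annealed [3] | $(5-\gamma)/4$ | 0.563 | 0.625 | 0.688 |
| **Theorem, $m\ge m_0$** | $(4-\gamma)/2$ | **0.625** | **0.750** | **0.875** |
| Simulations [1] | | 0.63(4) | 0.70(3) | 0.76(5) |
| Simulations [4], $m=6$ | | 0.57(1) | 0.63(1) | 0.69(2) |

The simulations do not test the theorem, because $m_0$ is large and we have not computed it. Moreover, the ratio in Eq. (3) grows only as $N^{(3-\gamma)/4}$, a factor between about 3 and 20 at $N=10^7$ for these values of $\gamma$. A critical point estimated from such sizes could easily follow $\lambda_*$ instead of $\lambda_c$, which may explain the agreement with Eq. (1) found in Ref. [4].

In summary, for large minimum degree the finite size scaling of the CP at its true critical point is not that of annealed networks. Dynamical correlations make the threshold depend on the degree distribution, and the missing hubs move it by more than the width of the critical window. Our theorem does not cover the active phase or the window around $\lambda_*$, where Ref. [5] finds Eq. (1) numerically; part (ii) matches Eq. (1), up to factors $N^{\pm\eta}$, at the edge of its range. Two extensions are natural. One is to small minimum degree and to networks without multiple edges. The other is to further models whose threshold depends on $\langle k\rangle$, where the same competition between shift and window may occur.

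---

[1] C. Castellano and R. Pastor-Satorras, Phys. Rev. Lett. **96**, 038701 (2006).

[2] H. Hong, M. Ha and H. Park, Phys. Rev. Lett. **98**, 258701 (2007).

[3] C. Castellano and R. Pastor-Satorras, Phys. Rev. Lett. **100**, 148701 (2008); M. Boguñá, C. Castellano and R. Pastor-Satorras, Phys. Rev. E **79**, 036110 (2009); J. D. Noh and H. Park, Phys. Rev. E **79**, 056115 (2009).

[4] S. C. Ferreira, R. S. Ferreira, C. Castellano and R. Pastor-Satorras, Phys. Rev. E **84**, 066102 (2011).

[5] A. S. Mata, R. S. Ferreira and S. C. Ferreira, New J. Phys. **16**, 053006 (2014).

[6] D. Nam, O. Nguyen and A. Sly, arXiv:1910.13958; Z. Bartha, J. Komjáthy and D. Valesin, arXiv:2310.07040.

[7] J. N. Darroch and E. Seneta, J. Appl. Probab. **4**, 192 (1967).

[8] C. Gkantsidis, M. Mihail and A. Saberi, Proc. ACM SIGMETRICS (2003).

[9] T. M. Liggett, *Stochastic Interacting Systems* (Springer, 1999).

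[10] C. Bezuidenhout and G. Grimmett, Ann. Probab. **19**, 984 (1991).

[11] J. M. Swart, arXiv:math/0507578.

[12] D. Brydges and T. Spencer, Commun. Math. Phys. **97**, 125 (1985); G. Slade, *The Lace Expansion and its Applications* (Springer, 2006), Ch. 3.

[13] A. Sakai, J. Stat. Phys. **104**, 111 (2001).

[14] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[15] V. Dewan and S. Muirhead, arXiv:2102.12123; T. Hutchcroft, arXiv:2106.06400.

[16] G. Kozma and A. Nachmias, Invent. Math. **178**, 635 (2009).
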